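\documentclass{amsart}
\usepackage{amssymb}
\title{Algebraicity in free probability by counting variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\AAA}{{\mathcal{A}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\Mat}{{\mathrm{Mat}}}
\newcommand{\GL}{{\mathrm{GL}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[subsubsection]{Proposition}
\newtheorem{Lemma}[subsubsection]{Lemma}
\begin{document}
\begin{abstract}
Anderson proved that a matrix of polynomials in free random variables with
algebraic laws has an algebraic law. We give a short proof using only the
definition of freeness, linear algebra, and transcendence degree.
The proof also shows that matrix-valued Cauchy transforms of linear pencils
in such variables are algebraic in all their arguments, and it leads to an
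answer to Anderson's question about zeta functions.
\end{abstract}
\maketitle
\tableofcontents

\section{Statement of the theorem and introduction}

We give a new proof of the following theorem.

\begin{Theorem}[Anderson \cite{Anderson}]\label{Theorem:Main}
Suppose that $x_1,\dots,x_q$ are freely independent elements of a
noncommutative probability space $(\AAA,\phi)$, each with an algebraic law.
Then every matrix $X\in\Mat_p(\CC\langle x_1,\dots,x_q\rangle)$ has an
algebraic law.
\end{Theorem}

The terms are defined in \S\ref{section:Background}. As in \cite{Anderson},
there is no hypothesis of positivity, traciality or self-adjointness.

The idea is as follows. By linearization it is enough to prove algebraicity of
$$G(U_1,\dots,U_q)=E\bigl[(1-U_1x_1-\dots-U_qx_q)^{-1}\bigr],$$
where $E$ is the entrywise expectation and the $U_i$ are $n$-by-$n$ matrices
whose $N=qn^2$ entries are independent variables. Let $M_i$ be the moment series of
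$x_i$ evaluated at $U_i$. Freeness gives the identity
\begin{equation}\label{equation:Outline}
G(C^{-1}M_1U_1,\dots,C^{-1}M_qU_q)=C,\quad\text{where }\;C=1+\sum_{i=1}^q(M_i-1).
\end{equation}
The entries of $M_i$ are algebraic, as one sees by diagonalizing $U_i$.
So in \eqref{equation:Outline} the $N$ arguments of $G$ and any one entry of
its value are $N+1$ algebraic functions of $N$ variables.
They must satisfy a polynomial relation, and this is the desired equation for $G$.

Several cases of Theorem \ref{Theorem:Main} are older than the theorem.
(i) Sums and products are covered by Voiculescu's transforms; see
\cite{Voiculescu} and \cite{RaoEdelman}.
(ii) Green functions on free groups were treated by Aomoto \cite{Aomoto} and others.
(iii) The semicircular case is due to Shlyakhtenko and Skoufranis
\cite[Thm.~5.4]{ShlSko}.

The only earlier proof of the full theorem known to us is that of \cite{Anderson}.
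It derives a generalized Schwinger-Dyson equation from a Fock space model and
shows that the solution is nondegenerate. That equation involves algebraic series
evaluated at unknown matrices. Newton polygons and Weierstrass division are used
to embed it in a larger polynomial system, whose Jacobian is then shown not to vanish.
In \eqref{equation:Outline}, by contrast, the matrices at which series are evaluated
are the independent variables. Their eigenvalues are automatically distinct, and there
is no equation to solve. Thus we need no model, no cumulants, no desingularization,
and no form of the implicit function theorem.

The ingredients of our proof have the following sources.
(i) Identity \eqref{equation:Outline} is a parametric form of the additivity of the
operator-valued $R$-transform \cite{VoiculescuBis}, or of subordination \cite{BMS}.
We prove it by summing alternating products of centered resolvents, following
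Lehner \cite[\S3.1]{Lehner}. This device goes back to work on random walks on free
products \cite{CartwrightSoardi}, \cite{Woess} and to Haagerup \cite{Haagerup};
for nonscalar coefficients see \cite{LehnerBis} and \cite{Aagaard}.
(ii) Linearization goes back to Sch\"utzenberger \cite{Schutz}, and in free
probability to \cite{HT}.
(iii) The three lemmas on algebraic series proved below are standard facts.

Closest to our setup is the paper of Lehner and Szpojankowski \cite[\S1.2]{LehSzp}.
They use a linearization of the same shape as ours and obtain fixed point equations
in which scalar transforms are evaluated at matrices depending on one parameter.
They also consider diagonalizing those matrices, and leave open whether this is always
possible. Our contribution is to use generic matrices as the parameters, so that
algebraicity follows by counting.

The method bears on two questions raised in \cite[\S1]{Anderson}.
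One concerns algebraicity in the many-variable setting of \cite{BMS};
see \S\ref{subsubsection:ManyVariables}. The other, prompted by
\cite{Kontsevich} and \cite{KassReut}, concerns the \emph{zeta function}
$$\zeta_X(t)=\exp\sum_{k\geq1}\phi(\tr X^k)\frac{t^k}{k},$$
where $\tr$ is the sum of the diagonal entries. We answer it as follows.

\begin{Theorem}\label{Theorem:Zeta}
Let $x_1,\dots,x_q$ be freely independent, and let
$X\in\Mat_p(\CC\langle x_1,\dots,x_q\rangle)$.
\begin{enumerate}
\item[(i)] If every $\zeta_{x_i}$ is algebraic, then $\zeta_X$ is algebraic.
\item[(ii)] If every $\zeta_{x_i}$ belongs to $\ZZ[[t]]$, and the entries of $X$ are
polynomials in the $x_i$ with integer coefficients, then $\zeta_X\in\ZZ[[t]]$.
\end{enumerate}
\end{Theorem}

The paper is arranged as follows. In \S\ref{section:Background} we fix notation and
reduce Theorem \ref{Theorem:Main} to two propositions. The first, on linearization,
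is proved in \S\ref{section:Linearization}. In \S\ref{section:Resolvent} we prove
\eqref{equation:Outline}, and in \S\ref{section:End} we deduce the second proposition.
Theorem \ref{Theorem:Zeta} is proved in \S\ref{section:Zeta}, which plays no part in
the proof of Theorem \ref{Theorem:Main}.

\section{Background and a reduction of the proof}\label{section:Background}

\subsection{Free random variables and their laws}

\subsubsection{Free independence}
A \emph{noncommutative probability space} consists of a unital $\CC$-algebra $\AAA$ and a
linear map $\phi:\AAA\to\CC$ with $\phi(1)=1$. Elements of the kernel of $\phi$
are \emph{centered}. We write $\CC\langle x_1,\dots,x_q\rangle$ for the unital subalgebra
generated by $x_1,\dots,x_q\in\AAA$. A sequence of indices $i_1,\dots,i_k$ is
\emph{alternating} if consecutive terms differ. The elements $x_1,\dots,x_q$ are
\emph{freely independent} if $\phi(y_1\cdots y_k)=0$ whenever $k\geq1$, the sequence
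$i_1,\dots,i_k$ is alternating, and each $y_j$ is a centered element of
$\CC\langle x_{i_j}\rangle$.

\subsubsection{Algebraic laws}
The law of $X\in\Mat_p(\AAA)$ is recorded by its \emph{moment series}
$$m_X(t)=\frac1p\sum_{k\geq0}\phi(\tr X^k)\,t^k\in\CC[[t]].$$
The law is \emph{algebraic} if the Stieltjes transform $z^{-1}m_X(z^{-1})$ is algebraic
over $\CC(z)$, or equivalently if $m_X(t)$ is algebraic over $\CC(t)$.
For elements of $\AAA$ take $p=1$.

\subsection{Algebraic power series}

\subsubsection{The field $K$}
Let $u=(u_1,\dots,u_N)$ be commuting variables. A series $F\in\CC[[u]]$ is
\emph{algebraic} if $P(u,F)=0$ for some nonzero $P\in\CC[u,y]$.
Let $\Omega$ be an algebraic closure of the fraction field of $\CC[[u]]$, and let
$K\subset\Omega$ consist of the elements algebraic over $\CC(u)$. Then $K$ is an
algebraically closed field of transcendence degree $N$ over $\CC$, and a series is
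algebraic exactly when it lies in $K$.

\begin{Lemma}[Counting]\label{Lemma:Counting}
Let $v=(v_1,\dots,v_N)$ be algebraic series such that each $v_j-u_j$ has only terms of
degree at least $2$. If $F\in\CC[[u]]$ and $F(v)$ is algebraic, then $F$ is algebraic.
\end{Lemma}
\begin{proof}
The $N+1$ elements $v_1,\dots,v_N,F(v)$ of $K$ are algebraically dependent over $\CC$,
say $P(v,F(v))=0$ with $P\neq0$. Thus the series $H(u)=P(u,F(u))$ satisfies $H(v)=0$.
Substituting $v$ for $u$ preserves the lowest homogeneous part of a nonzero series.
Hence $H=0$.
\end{proof}

\begin{Lemma}[Specialization]\label{Lemma:Specialization}
Let $F\in\CC[[u]]$ be algebraic, and let $\ell(t)$ be an $N$-tuple of linear forms in
one or several variables $t$. Then $F(\ell(t))\in\CC[[t]]$ is algebraic.
\end{Lemma}
\begin{proof}
Let $P(u,F)=0$ with $P\neq0$, and choose $c\in\CC^N$ with $P(c,y)\neq0$.
Let $s$ be a new variable. The polynomial $P(\ell(t)+sc,y)$ is nonzero, as one sees at
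$t=0$, $s=1$. Write it as $s^eQ(t,s,y)$ with $Q(t,0,y)\neq0$.
Then $s^eQ(t,s,F(\ell(t)+sc))=0$ in $\CC[[t,s]]$. Cancel $s^e$ and set $s=0$.
\end{proof}

\subsection{Organization of the proof of Theorem \ref{Theorem:Main}}

\subsubsection{The generic resolvent}\label{subsubsection:Generic}
Fix $n\geq1$, put $N=qn^2$, and arrange the variables $u_1,\dots,u_N$ as the entries of
$n$-by-$n$ matrices $U_1,\dots,U_q$. The variables commute with $\AAA$.
We write $1$ for identity matrices, and $U_ix_i$ for the matrix with entries $U_i(j,k)x_i$.
Any element of $\Mat_n(\AAA[[u]])$ with constant term $1$ is invertible, by the geometric
series. Applying $\phi$ to each coefficient of each entry defines a map
$$E:\Mat_n(\AAA[[u]])\to\Mat_n(\CC[[u]]).$$
It commutes with left and right multiplication by elements of $\Mat_n(\CC[[u]])$,
and with substitution for $u$ of complex series without constant term. Put
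$$G(u)=E\Bigl[\Bigl(1-\sum_{i=1}^qU_ix_i\Bigr)^{-1}\Bigr].$$

\begin{Proposition}\label{Proposition:Linearization}
Suppose that $x_q=1$, and let $X\in\Mat_p(\CC\langle x_1,\dots,x_q\rangle)$. There are
integers $d\geq2$ and $n\geq p$ and matrices $a_1,\dots,a_q\in\Mat_n(\CC)$ such that
$(1-t^dX)^{-1}$ is the upper left $p$-by-$p$ block of $(1-t\sum_ia_ix_i)^{-1}$.
\end{Proposition}

\begin{Proposition}\label{Proposition:Generic}
If $x_1,\dots,x_q$ are freely independent and have algebraic laws, then for every $n$
all entries of $G(u)$ are algebraic.
\end{Proposition}

\subsubsection{Proof of Theorem \ref{Theorem:Main} with the propositions granted}
The element $1$ has moment series $1/(1-t)$, and adjoining it to a free family leaves the
family free, since $0$ is the only centered scalar. So we may assume that $x_q=1$.
By Proposition \ref{Proposition:Linearization}, $m_X(t^d)$ is the average of the first $p$
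diagonal entries of $G$, evaluated at $U_i=ta_i$. By Proposition \ref{Proposition:Generic}
and Lemma \ref{Lemma:Specialization}, it is algebraic over $\CC(t)$, and hence over
$\CC(t^d)$. This says that $m_X(t)$ is algebraic over $\CC(t)$. \qed

\subsubsection{Remark}\label{subsubsection:ManyVariables}
Keep the hypotheses of Proposition \ref{Proposition:Generic} and let
$a_0,\dots,a_q\in\Mat_n(\CC)$. The matrix-valued Cauchy transform of the pencil
$a_0+\sum_ia_ix_i$, expanded in the entries of $w=(b-a_0)^{-1}$, is
$$E\Bigl[\Bigl(b-a_0-\sum_{i=1}^qa_ix_i\Bigr)^{-1}\Bigr]=G(wa_1,\dots,wa_q)\,w.$$
By Lemma \ref{Lemma:Specialization} its entries are algebraic over $\CC(w)=\CC(b)$,
that is, algebraic as functions of all $n^2$ entries of $b$.

\section{Linearization by a cyclic matrix}\label{section:Linearization}
We prove Proposition \ref{Proposition:Linearization} by factoring $X$ into linear factors
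and placing these around a cycle.

\subsection{Factorization}
Say that a rectangular matrix has \emph{degree $d$} if its entries are linear combinations
of words of length exactly $d$ in $x_1,\dots,x_q$. Padding short words with $x_q=1$, we see
that $X$ has degree $d$ for some $d\geq2$. Sorting words by their first letter gives
$$X=\begin{bmatrix}x_1I_p&\cdots&x_qI_p\end{bmatrix}
\begin{bmatrix}X_1\\ \vdots\\ X_q\end{bmatrix},$$
where the two factors have degrees $1$ and $d-1$. Repeating this step on the second factor,
we reach a factorization $X=L_1\cdots L_d$ into rectangular matrices of degree $1$.

\subsection{Proof of Proposition \ref{Proposition:Linearization}}
Form the block matrix
\begin{equation}\label{equation:Cyclic}
L=\begin{bmatrix}
0&L_1&&\\
&\ddots&\ddots&\\
&&0&L_{d-1}\\
L_d&&&0
\end{bmatrix},
\end{equation}
whose diagonal blocks are square, the first being $p$-by-$p$.
It has degree $1$, so $L=\sum_ia_ix_i$ for some complex matrices $a_i$.
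The upper left block of $L^k$ is $(L_1\cdots L_d)^{k/d}=X^{k/d}$ if $d$ divides $k$, and is
zero otherwise. Multiply by $t^k$ and sum over $k\geq0$. \qed

\section{Parametrizing the generic resolvent}\label{section:Resolvent}
We now prove identity \eqref{equation:Outline}. In this section $x_1,\dots,x_q$ are freely
independent, with arbitrary laws.

\subsection{Statement of the identity}

\subsubsection{The change of variables}
In the setting of \S\ref{subsubsection:Generic}, define elements of $\Mat_n(\CC[[u]])$ by
$$M_i=m_{x_i}(U_i)=E\bigl[(1-U_ix_i)^{-1}\bigr],\qquad
C=1+\sum_{i=1}^q(M_i-1),\qquad V_i=C^{-1}M_iU_i.$$
List the entries of the $V_i$ as $v=(v_1,\dots,v_N)$, in the order in which $u$ lists the
entries of the $U_i$. Since $M_i$ and $C$ have constant term $1$, each $v_j-u_j$ has only
terms of degree at least $2$.

\begin{Proposition}\label{Proposition:Identity}
We have $G(v)=C$.
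\end{Proposition}

\subsection{Proof of Proposition \ref{Proposition:Identity}}
Define $Y_i$ by
\begin{equation}\label{equation:Y}
1+Y_i=(1-U_ix_i)^{-1}M_i^{-1}.
\end{equation}
Then $Y_i$ has no constant term and $E[Y_i]=0$. So the coefficients of its entries are
centered elements of $\CC\langle x_i\rangle$. Put
$$W=1+\sum_{k\geq1}\;\sum_{i_1,\dots,i_k\text{ alternating}}Y_{i_1}\cdots Y_{i_k},$$
a sum that is finite in each degree. Every coefficient of every entry of
$Y_{i_1}\cdots Y_{i_k}$ is a finite sum of products $y_1\cdots y_k$ with
$y_j\in\CC\langle x_{i_j}\rangle$ centered. Hence $E[W]=1$ by the definition of freeness.

Let $W_i$ be what remains of $W$ after the terms with $i_1=i$ are deleted.
The deleted terms add up to $Y_iW_i$, and each term other than $1$ is deleted for exactly
one $i$. Therefore
$$W=(1+Y_i)W_i\qquad\text{and}\qquad W-1=\sum_{i=1}^q(W-W_i).$$
Eliminating the $W_i$ and then using \eqref{equation:Y}, we find
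\begin{equation}\label{equation:Winverse}
\begin{split}
W^{-1}&=1+\sum_{i=1}^q\bigl((1+Y_i)^{-1}-1\bigr)\\
&=1+\sum_{i=1}^q(M_i-M_iU_ix_i-1)=C\Bigl(1-\sum_{i=1}^qV_ix_i\Bigr).
\end{split}
\end{equation}
Thus $(1-\sum_iV_ix_i)^{-1}=WC$. Applying $E$ gives $G(v)=E[W]C=C$. \qed

\subsubsection{Example}
Let $n=1$ and $q=2$, with $m_{x_1}(t)=m_{x_2}(t)=1/(1-t^2)$. At $u_1=u_2=s$ the identity reads
$$m_{x_1+x_2}\Bigl(\frac{s}{1+s^2}\Bigr)=\frac{1+s^2}{1-s^2}.$$
Eliminating $s$ gives $(1-4t^2)\,m_{x_1+x_2}(t)^2=1$, the equation of the arcsine law.

\section{Evaluation on a generic matrix and end of the proof}\label{section:End}

\subsection{Algebraic series of a generic matrix}
It remains to check that the change of variables is algebraic.

\begin{Lemma}\label{Lemma:Matrix}
Let $f\in\CC[[t]]$ be algebraic and let $U$ be one of $U_1,\dots,U_q$.
Then $f(U)\in\Mat_n(K)$.
\end{Lemma}
\begin{proof}
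Let $P(t,f(t))=0$ with $0\neq P\in\CC[t][y]$. We may assume that the coefficients of $P$
have no common factor in $\CC[t]$, so that $P(\lambda,y)\neq0$ for every $\lambda\in K$.
Evaluation at $U$ is a homomorphism $\CC[[t]]\to\Mat_n(\CC[[u]])$. Hence
$$Uf(U)=f(U)U\qquad\text{and}\qquad P(U,f(U))=0.$$
From here on we use only these two identities, read in $\Mat_n(\Omega)$.

The characteristic polynomial of $U$ has nonzero discriminant, since $U$ specializes to
$\diag(1,\dots,n)$. So $T^{-1}UT=\diag(\lambda_1,\dots,\lambda_n)$ for some $T\in\GL_n(K)$
and distinct $\lambda_j\in K$. The matrix $T^{-1}f(U)T$ commutes with this one, so it equals
$\diag(\mu_1,\dots,\mu_n)$ for some $\mu_j\in\Omega$. Then $P(\lambda_j,\mu_j)=0$, whence
$\mu_j\in K$. Thus $f(U)=T\diag(\mu_1,\dots,\mu_n)T^{-1}$ has entries in $K$.
\end{proof}

\subsection{Proof of Proposition \ref{Proposition:Generic}}\label{subsection:End}
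By Lemma \ref{Lemma:Matrix} the matrices $M_i$ have entries in the field $K$, and therefore
so do $C$ and the $V_i$. Thus the entries of $v$ are algebraic, and by Proposition
\ref{Proposition:Identity} so are those of $G(v)=C$. By Lemma \ref{Lemma:Counting} the
entries of $G$ are algebraic. This proves Proposition \ref{Proposition:Generic}, and
Theorem \ref{Theorem:Main} follows. \qed

\section{A supplement on zeta functions}\label{section:Zeta}
We prove Theorem \ref{Theorem:Zeta} by taking determinants in \eqref{equation:Winverse}.
For a related product formula on trees, see \cite{BBGSS}.

\subsection{A determinant formula}

\subsubsection{Setup}
Keep the notation of \S\ref{section:Resolvent}. Since $\zeta_1=1/(1-t)$, we may assume that
$x_q=1$. We may also assume that $\AAA=\CC\langle x_1,\dots,x_q\rangle$.
If free subalgebras generate $\AAA$ and $\phi$ is a trace on each, then $\phi$ is a trace on
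$\AAA$ \cite[Prop.~5.19]{NicaSpeicher}. Hence $\tau=\tr\circ E$ is a trace.
For $T\in\Mat_n(\AAA[[u]])$ with constant term $1$, put $\Delta(T)=\exp\tau(\log T)$.
If $\partial$ is any of the derivations $\partial/\partial u_j$, the trace property gives
$$\partial\log\Delta(T)=\tau(T^{-1}\partial T).$$
It follows that $\Delta$ is multiplicative, and that it agrees with $\det$ on matrices over
$\CC[[u]]$. Put $Z(u)=\Delta\bigl((1-\sum_iU_ix_i)^{-1}\bigr)$.

\begin{Lemma}\label{Lemma:Determinant}
We have
$$Z(v)=\det C\,\prod_{i=1}^q\frac{\det\zeta_{x_i}(U_i)}{\det M_i}.$$
\end{Lemma}
\begin{proof}
Let $B_i$ be the sum of the terms $Y_{i_1}\cdots Y_{i_k}$ of $W$ with $k\geq1$, $i_1\neq i$
and $i_k\neq i$. Then $W=(1+Y_i)+(1+Y_i)B_i(1+Y_i)$. By the first line of
\eqref{equation:Winverse},
\begin{align*}
\partial\log\Delta(W)=-\tau\bigl(W\,\partial(W^{-1})\bigr)
&=\sum_i\tau\bigl((1+Y_i)^{-1}W(1+Y_i)^{-1}\partial Y_i\bigr)\\
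&=\sum_i\partial\log\Delta(1+Y_i)+\sum_i\tau(B_i\,\partial Y_i).
\end{align*}
The last sum vanishes by freeness, because $\partial Y_i$ has centered coefficients in
$\CC\langle x_i\rangle$. Hence $\Delta(W)=\prod_i\Delta(1+Y_i)$. Finally,
$\Delta(1+Y_i)=\det\zeta_{x_i}(U_i)/\det M_i$ by \eqref{equation:Y}, and $Z(v)=\Delta(WC)$.
\end{proof}

\subsection{Proof of Theorem \ref{Theorem:Zeta}}
Take $L=\sum_ia_ix_i$ as in \eqref{equation:Cyclic}. For $k\geq1$, the trace property shows
that $\phi(\tr L^k)$ is $d\,\phi(\tr X^{k/d})$ if $d$ divides $k$, and it is zero otherwise.
Hence
$$\zeta_X(t^d)=Z(ta_1,\dots,ta_q).$$
Note also that $m_{x_i}=1+t\zeta_{x_i}'/\zeta_{x_i}$.

In case (i) the series $m_{x_i}$ are therefore algebraic, and so is $v$, as in
\S\ref{subsection:End}. By Lemmas \ref{Lemma:Matrix} and \ref{Lemma:Determinant}, $Z(v)$ is
algebraic. Lemmas \ref{Lemma:Counting} and \ref{Lemma:Specialization} now show that
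$\zeta_X(t^d)$, and hence $\zeta_X(t)$, is algebraic.

In case (ii) the series $m_{x_i}$ have integer coefficients. Since $M_i$ and $C$ have constant
term $1$, the series $v_j$ and $Z(v)$ have integer coefficients too. If $Z$ had a noninteger
coefficient, one of least degree would be congruent modulo $\ZZ$ to the corresponding
coefficient of $Z(v)$, which is impossible. So $Z\in\ZZ[[u]]$. The construction of
\S\ref{section:Linearization} gives integer matrices $a_i$ in this case, and thus
$\zeta_X\in\ZZ[[t]]$. \qed

\end{document}
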